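\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\unn}{\underline{n}}
\newcommand{\veps}{\varepsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\Pf}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}
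\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Automorphism groups of simple modular Lie algebras]{Automorphism Groups of Simple Modular Lie Algebras and Their Forms over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism groups of the non-graded special and Hamiltonian Lie algebras in characteristic $p>3$, the cases that remained in a problem of Premet and Strade. As a consequence, we list up to isomorphism all absolutely simple Lie algebras over finite fields of characteristic $p>3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sI}

Let $L$ be a finite-dimensional Lie algebra over an algebraically closed field $F$ of characteristic $p>3$. We regard $\Aut L$ as a linear algebraic group and denote its group of components by $\pi_0(\Aut L)$.

\begin{dfn}
Let $\kk$ be a subfield of $F$. A \emph{$\kk$-form} of $L$ is a Lie algebra $L_0$ over $\kk$ with $L_0\otimes_\kk F\cong L$. If $L$ is simple, then $L_0$ is called \emph{absolutely simple}.
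\end{dfn}

Our results are expressed in terms of the following graphs.

\begin{dfn}\label{dG}
A \emph{height graph} is a nonempty finite set $I$ with an involution $i\mapsto i^*$ of $I$, an involution $i\mapsto i^\dagger$ of a subset of $I$, and a positive integer $\nu(i)$, the \emph{height}, for each $i\in I$. We join $i$ to $i^*$ by an \emph{$a$-edge} and to $i^\dagger$ by a \emph{$b$-edge}; fixed points give loops. The graph is \emph{reduced} if, for any two distinct vertices, some word in $*$ and $\dagger$ (possibly empty) is defined on only one of them or takes them to vertices of different heights.
\end{dfn}

A connected component of a height graph is either a path with at most two loops, placed at its ends, or a cycle of even length. The \emph{twist} $\veps$ of a cycle is the alternating sum of its heights; its sign is fixed in (\ref{eK}). Cycles with $\veps=0$ and paths with two loops will be called \emph{untwisted}.

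The simple Lie algebras over $F$ are classified \cite{PS6,St}. Problem 4 in the survey of Premet and Strade \cite{PS} asks for their automorphism groups. These were found by Steinberg \cite{Ste} for the classical algebras, by Wilson \cite{Wi} for the graded Cartan type algebras, and by Kuznetsov and Mulyar \cite{KM} for the Melikyan algebras. What is left are the special and Hamiltonian algebras $L(\omega)$ attached to non-standard differential forms $\omega$. It is known that $\Aut L(\omega)$ is the stabilizer of the line $F\omega$ in a group of substitutions \cite{Kac,Sk3}, and the orbits of that group on the Hamiltonian forms were classified by Skryabin \cite{Sk1,Sk2}. To our knowledge, the stabilizers have not been determined in general.

The theorem below describes them. The terminology is explained in Section \ref{sD}; the variable $x_i$ has height $n_i$, and $m_k$ is the number of variables of height $k$. A form of the second type is taken in its normal shape (\ref{eS2}) or (\ref{eH2}).

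\begin{thm}\label{tM}
Let $\omega$ be a volume or Hamiltonian form. There is an exact sequence
$$1\to U\to\Aut L(\omega)\to\Gamma\to1$$
in which $U$ is connected and unipotent, and $\Gamma$ is as follows.
\begin{enumerate}
\item[(a)] For a volume form of the first type, $\Gamma=\prod_k\GL(m_k)$ if $\omega$ is exact. Otherwise $\Gamma$ is the subgroup defined by $\prod_k\det(g_k)^{p^k-1}=1$.
\item[(b)] For a volume form of the second type, $\Gamma=\prod_k\GL(m_k')$, where $m_k'$ is the number of $i\neq1$ with $n_i=k$.
\item[(c)] For a Hamiltonian form of the second type in $2r$ variables, $\Gamma$ is an extension of $F^\times$ by $\prod_{k<l}\GL(d_{kl})\times\prod_k\Sp(2d_{kk})$, where $d_{kl}$ is the number of $i\in\{2,\dots,r\}$ with $\{n_i,n_{i+r}\}=\{k,l\}$.
\item[(d)] A Hamiltonian form of the first type determines a reduced height graph and a dimension $d=d_C$ for each of its components $C$. If $C$ is a cycle or has two loops, there are also a bijective semilinear operator $M_C$ on $F^d$, which is linear for untwisted $C$, and a positive number $\kappa_C\in\mathbb{Z}[1/p]$, given by (\ref{eK}). There is an exact sequence
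$$1\to\prod_C\Gamma_C\to\Gamma\to\Lambda\to1,$$
where $\Lambda$ is the group of all $c\in F^\times$ such that $c^{\kappa_C}M_C$ is conjugate to $M_C$ for every untwisted $C$, and
$$\begin{array}{l|l}
C&\Gamma_C\\ \hline
\mbox{path without loops}&\GL(d)\\
\mbox{path with one loop}&\Sp(d)\\
\mbox{path with two loops}&\mbox{centralizer in $\Sp(d)$ of the self-adjoint }M_C\\
\mbox{cycle with }\veps=0&\mbox{centralizer in $\GL(d)$ of }M_C\\
\mbox{cycle with }\veps\neq0&\GL(d,\FF_{p^{|\veps|}}).
\end{array}$$
Every reduced height graph occurs.
\end{enumerate}
\end{thm}

The dimension of $U$ and the component group are computed in Subsection \ref{ssD}. The graded cases of the theorem are Wilson's. In contrast with those cases, $\pi_0(\Aut L)$ can have any of the groups $\PSL(d,p^k)$ as a composition factor.

Forms over finite fields are governed by component groups. They are known for the classical algebras \cite{Sel} and the restricted Cartan type algebras \cite{SW}, and Skryabin \cite{Sk3} has described the forms of Cartan type algebras over arbitrary fields in terms of differential forms. We obtain the following explicit list.

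\begin{thm}\label{tF}
Let $\kk$ be the field with $p^f$ elements, $p>3$. Up to isomorphism, the finite-dimensional absolutely simple Lie algebras over $\kk$ are the following.
\begin{enumerate}
\item[(a)] The split and twisted classical algebras.
\item[(b)] Exactly one $\kk$-form of each Witt, contact, Melikyan or graded special algebra, and of each $L(\omega)$ with $\omega$ of the second type.
\item[(c)] For each $m\geq3$ and each unordered tuple $\unn$, the $p^{\gcd(f,\delta)}-1$ algebras given by
$$\omega=\Bigl(1+\gamma\prod_ix_i^{(p^{n_i}-1)}\Bigr)dx_1\wedge\dots\wedge dx_m,\qquad\gamma\in\kk^\times/(\kk^\times)^{p^\delta-1},$$
where $\delta=\gcd(n_1,\dots,n_m)$.
\item[(d)] The Hamiltonian algebras given by the forms (\ref{eN}). They are indexed by a reduced height graph and the following data for each component $C$: an integer $d>0$, even if $C$ has a loop; a conjugacy class in $\GL(d/2,\kk)$ if $C$ has two loops; a class in $\GL(d,\kk)$ under $M\mapsto gM(g^{(p^\veps)})\inv$ if $C$ is a cycle. Two such collections give isomorphic algebras if and only if the graphs and dimensions agree and, for a single $c\in\kk^\times$, multiplication by $c^{\kappa_C}$ takes the classes of one to those of the other.
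\end{enumerate}
\end{thm}

The method comes from McGraw's paper \cite{Mc} on gradings of graded Cartan type algebras. There, a quasi-torus is moved into the linear group that preserves the flag of heights, and is then diagonalized by a symplectic Gram--Schmidt process that respects the flag \cite[Lemma 4.8]{Mc}. We apply this process to the whole automorphism group. A non-graded Hamiltonian algebra carries two alternating forms, the constant term and the cohomology class of $\omega$. Running the process for one of them refines the flag for the other, so we run it for both in turn and check that every step loses only a connected unipotent group.

The reduction of Hamiltonian forms to such pairs, and the classification of the pairs by sequences of heights, are due to Skryabin \cite{Sk1,Sk2}, whose analysis in \cite{Sk1} is carried out over perfect fields. We recover his normal shapes along the way. What we add are the stabilizers, the connectedness of $U$, and the effect of multiplying $\omega$ by a scalar. The successive refinement of flags is also familiar from the theory of $F$-zips \cite{MW,PWZ}.

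Throughout, $g^{(p^k)}$ is the matrix obtained by raising the entries of $g$ to the power $p^k$, $k\in\mathbb{Z}$. Algebraic groups related by a bijective homomorphism of algebraic groups are identified.

\section{Cartan Type Lie Algebras and Their Differential Forms}\label{sD}

We use the conventions of \cite{St} and \cite[Section 1]{Sk1}. Fix a tuple $\unn=(n_1,\dots,n_m)$ of positive integers, and put $q_i=p^{n_i}$ and $N=n_1+\dots+n_m$.

\begin{dfn}
Let $\widehat O$ be the algebra of divided power series in $x_1,\dots,x_m$, and let $O=O(m;\unn)$ be the span of the monomials $x^{(\alpha)}$ with $\alpha_i<q_i$. The \emph{Witt algebra} is $W=\bigoplus_iO\partial_i$. We denote by $\Omega$ the complex of differential forms in $dx_1,\dots,dx_m$ with coefficients in $O$, and by $\iota_D$ the contraction with $D\in W$.
\end{dfn}

Let $\mm$ be the maximal ideal of $O$. Its square $\mm^2$ is spanned by the monomials of $O$ other than $1$ and the $x_j^{(p^l)}$. If $\xi\in\mm^2$, then $\xi^{(l)}\in\mm^2$ for all $l\geq1$. We identify $E=\Span\{x_1,\dots,x_m\}$ with the space of constant $1$-forms, so that the constant term of an $s$-form lies in $\Lambda^sE$. For $y\in\mm$ put $\exp y=\sum_{l\geq0}y^{(l)}\in\widehat O$.

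\begin{lmm}\label{lS}\cite[Propositions 1.4, 1.9, 1.17, Corollary 1.16, formula (1.35)]{Sk1}
\begin{enumerate}
\item[(i)] The cohomology of $\Omega$ is the exterior algebra of the space $H^1$ with basis $z_i=[dx_i^{(q_i)}]=[x_i^{(q_i-1)}dx_i]$.
\item[(ii)] The spaces $\exp(e)O$, $e\in E$, are pairwise distinct, and $\exp(e)\Omega$ is an acyclic complex if $e\neq0$.
\item[(iii)] We have $\exp(\mm^2)\subset O^\times$ and $\exp(\gamma x_j^{(p^l)})\in\exp(\gamma^{1/p^l}x_j)O^\times$ for $\gamma\in F$ and $l<n_j$.\hfill$\square$
\end{enumerate}
\end{lmm}

\begin{dfn}
Let $\omega\in\exp(e)\Omega^s$, $e\in E$, be a closed form whose constant term $a$ is nondegenerate. It is a \emph{volume form} if $s=m\geq3$ and a \emph{Hamiltonian form} if $s=2$, $m=2r$. It is of the \emph{first type} if $e=0$, and then $b\in\Lambda^sH^1$ denotes its cohomology class. Otherwise it is of the \emph{second type}. The last term $L(\omega)$ of the derived series of $\{D\in W\;|\;D\omega=0\}$ is called a \emph{special} or a \emph{Hamiltonian algebra}, respectively.
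\end{dfn}

The graded algebras of these two series come from the forms with constant coefficients. We use the classification theorem in the following version, which includes the description of the filtered Cartan type algebras by differential forms and the fact that those of contact type are graded.

\begin{thm}\label{tC}\cite{PS6,St,Kac,Sk1}
The finite-dimensional simple Lie algebras over $F$ fall into the following disjoint families: the classical algebras, the Witt algebras, the special algebras $L(\omega)$, the Hamiltonian algebras $L(\omega)$, the contact algebras $K(2r+1;\unn)^{(1)}$ and, for $p=5$, the Melikyan algebras $M(n_1,n_2)$.\hfill$\square$
\end{thm}

\section{Reduction of the automorphism groups to linear groups}\label{sA}

Let $\Gf=\Aut_cO$ be the group of automorphisms of $O$ compatible with divided powers. By \cite[Proposition 1.6]{Sk1}, its elements are the substitutions
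\begin{equation}\label{eG}
\sigma(x_i)\equiv\sum_j\ \sum_{0\leq l\leq n_j-n_i}\beta_{ijl}\,x_j^{(p^l)}\pmod{\mm^2}
\end{equation}
with $\det(\beta_{ij0})\neq0$, the coefficients and the terms in $\mm^2$ being otherwise arbitrary. In particular, $\Gf$ is connected. It acts on $\widehat O$ and on differential forms. Let $\Gf'$ be the subgroup defined by $\sigma(x_i)\equiv x_i\pmod{\mm^2}$.

\begin{thm}\label{tI}\cite{Kac,Sk3}, \cite[Chapters 6 and 7]{St}
We have $\Aut W=\Gf$. The algebra $L(\omega)$ determines $m$, and $\unn$ up to order. For two volume forms, or two Hamiltonian forms, with the same $\unn$, the isomorphisms $L(\omega)\to L(\omega')$ correspond bijectively, by conjugation, to the elements $\sigma\in\Gf$ such that $\omega'\in F^\times\sigma\omega$.\hfill$\square$
\end{thm}

The element (\ref{eG}) acts on constant terms and on $H^1$ by
$$g(x_i)=\sum_j\beta_{ij0}x_j,\qquad h(z_i)=\sum_{n_j\geq n_i}\beta_{i,j,n_j-n_i}^{\,q_i}\,z_j;$$
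see \cite[Propositions 1.12 and 1.13]{Sk1} and their proofs. Consider the \emph{flags of heights} $E_k=\Span\{x_i\;|\;n_i\geq k\}$ and $H^1_k=\Span\{z_i\;|\;n_i\geq k\}$. The pairs $(g,h)$ that arise from $\Gf$ form the group
$$\Pf=\{(g,h)\;|\;g,h\mbox{ preserve the flags, and }h_k=g_k^{(p^k)}\mbox{ for all }k\},$$
where $g_k$ and $h_k$ are the diagonal blocks of height $k$. Note that $\dim\Pf=m^2$.

The group $\Gf$ also permutes the spaces $\exp(e)O$. If $\sigma(e)\equiv\sum\gamma_{jl}x_j^{(p^l)}$ modulo $\mm^2$, then by Lemma \ref{lS}(iii)
\begin{equation}\label{eE}
\sigma(\exp(e)O)=\exp(\sigma\cdot e)O,\qquad\sigma\cdot e=\sum_{j,l}\gamma_{jl}^{1/p^l}x_j.
\end{equation}
For $e\in E_k\setminus E_{k+1}$, let $\bar e$ be its image in $E_k/E_{k+1}$. The terms with $l\geq1$ in (\ref{eE}) lie in $E_{k+1}$, so $\overline{\sigma\cdot e}=g\bar e$. In particular, $\Gf$ preserves the type of a form.

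Connectedness will be proved by means of the following observation.

\begin{lmm}\label{lC}
Let $P$ be an algebraic group and let $Z$, $Q$ be irreducible varieties. If there is a bijective morphism $P\times Z\to Q$, then $P$ is connected and $\dim P=\dim Q-\dim Z$.
\end{lmm}

\begin{proof}
The components of $P\times Z$ are disjoint and all have dimension $\dim Q$. The image of each contains a dense open subset of $Q$, so there is only one.
\end{proof}

Let $\omega\in u\Omega^s$, $u=\exp(e)$, be a volume or Hamiltonian form. Denote by $A$ the affine space of closed forms in $u\Omega^s$ with the same constant term and the same cohomology class as $\omega$. The transitivity of $\Gf'$ on $A$ is known, and is proved by a version of Moser's argument; see \cite{Sk1,Sk2}. We need it in a stronger form.

\begin{lmm}\label{lM}
There is a morphism $\psi:A\to\Gf'$ such that $\psi(\beta)\beta=\omega$ for all $\beta\in A$.
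\end{lmm}

\begin{proof}
Let $J_j$ be the span of the monomials in $\mm^2$ of degree at least $j$. Then $J_2=\mm^2$, $\mm J_j\subset J_{j+1}$, and $J_j=0$ for large $j$. Put $A_j=\omega+d(uJ_j\Omega^{s-1})\subset A$.

We first show that $A=A_2$. Let $\eta\in u\Omega^{s-1}$ be such that $d\eta$ has no constant term. We must show that $\eta$ lies in $B=d(u\Omega^{s-2})+u\mm^2\Omega^{s-1}$. For a constant $(s-2)$-form $\theta$ and $y\in O$ we have
$$d(uyx_j\theta)=u(y\,dx_j+x_j\,dy+yx_j\,de)\wedge\theta.$$
Taking $y=1$ and $y=x_i^{(p^l)}$ with $l\geq1$, we see that $\eta\equiv u\eta_1\pmod B$, where $\eta_1$ has linear coefficients. The constant term of $d\eta$ is $d\eta_1$, so $\eta_1$ is closed. By Lemma \ref{lS}(i), $\eta_1=d\zeta$ for a form $\zeta$ with quadratic coefficients. These lie in $\mm^2$, so $u\eta_1=d(u\zeta)-u\,de\wedge\zeta\in B$.

Next let $\xi\in\mm^2$, and let $\sigma\in\Gf'$ replace $x_i$ by $x_i+\xi$ and fix the other variables. Taylor's formula gives, for any form $\beta$,
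$$\sigma\beta=\sum_{l\geq0}\xi^{(l)}\partial_i^l\beta+\sum_{l\geq1}d\xi^{(l)}\wedge\partial_i^{l-1}\iota_{\partial_i}\beta.$$
If $\beta$ is closed, then $d\iota_{\partial_i}\beta=\partial_i\beta$, and therefore
\begin{equation}\label{eT}
\sigma\beta-\beta=d\Bigl(\sum_{l\geq1}\xi^{(l)}\partial_i^{l-1}\iota_{\partial_i}\beta\Bigr).
\end{equation}

Now let $\beta\in A_j$. Write $\beta-\omega=d\eta$, with $\eta\in uJ_j\Omega^{s-1}$ depending linearly on $\beta-\omega$. Since $\beta$ is nondegenerate, there is a unique $D=\sum\xi_i\partial_i\in W$ with $\iota_D\beta=-\eta$. Its coefficients lie in $J_j$ and are regular functions of $\beta$. Apply the $m$ substitutions $x_i\mapsto x_i+\xi_i$ to $\beta$, one after another. By (\ref{eT}), all the intermediate forms are congruent to $\beta$ modulo $u\mm\Omega^s$. Also $\xi_i^{(l)}\in J_{j+1}$ for $l\geq2$. Hence the $i$-th substitution adds $d(\xi_i\iota_{\partial_i}\beta)$ modulo $d(uJ_{j+1}\Omega^{s-1})$. The sum of these terms is $-d\eta$, so the resulting form lies in $A_{j+1}$. The composite of these steps for $j=2,3,\dots$ is the required $\psi(\beta)$.
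\end{proof}

\begin{prp}\label{pL}
Let $\omega$ and $\omega'$ be two volume forms, or two Hamiltonian forms, with the same $\unn$.
\begin{enumerate}
\item[(i)] If both are of the first type, the pairs induced by isomorphisms $L(\omega)\to L(\omega')$ are exactly the $(g,h)\in\Pf$ such that $a'=c\,ga$ and $b'=c\,hb$ for some $c\in F^\times$.
\item[(ii)] If both are of the second type, the maps of $E$ induced by isomorphisms are exactly the $g$ that preserve the flag and satisfy $g\bar e=\bar e'$ and $a'\in F^\times ga$.
\end{enumerate}
In each case, the automorphisms of $L(\omega)$ that induce the identity form a connected unipotent group $U_0$.
\end{prp}

\begin{proof}
The conditions are necessary by Theorem \ref{tI}. In case (i), choose $\sigma\in\Gf$ inducing $(g,h)$. By Lemma \ref{lM}, an element of $\Gf'$ takes $c\,\sigma\omega$ to $\omega'$, and $\Gf'$ acts trivially on $E$ and $H^1$.

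In case (ii), we first apply the linear substitution $g$ and a scalar, so that $a=a'$ and $\bar e=\bar e'$. Choose the coordinates so that $e=x_1$. Then $e'=x_1+\sum_{n_j>n_1}\gamma_jx_j$. By (\ref{eE}), the substitution $x_1\mapsto x_1+\sum\gamma_j^px_j^{(p)}$ takes $e$ to $e'$, and it induces the identity on $E$. Lemma \ref{lM} applies again.

For the last statement, let $\Nf$ be the kernel of $\Gf\to\Pf$ in case (i). In case (ii), with $e=x_1$, let $\Nf$ consist of the $\sigma$ that induce the identity on $E$ and satisfy $\sigma\cdot e=e$. The latter condition reads $\sum_{l\geq1}\beta_{1jl}^{1/p^l}=0$ for each $j$ with $n_j>n_1$. It expresses $\beta_{1,j,n_j-n_1}$ as a polynomial in the other $\beta_{1jl}$. So in both cases $\Nf$ is an affine space as a variety. It is a unipotent group, contains $\Gf'$ and preserves $A$, and $U_0$ is the stabilizer of $\omega$ in $\Nf$. The morphism
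$$U_0\times A\to\Nf,\qquad(\sigma,\beta)\mapsto\sigma\psi(\beta),$$
is bijective, because $\beta$ is recovered as the preimage of $\omega$ under $\sigma\psi(\beta)$. By Lemma \ref{lC}, $U_0$ is connected.
\end{proof}

\begin{rmr}\label{rD}
The proof gives $\dim U_0=\dim\Nf-\dim A$. We have
$$\dim\Gf=m(p^N-1-N)+\sum_{i,j}\max(0,n_j-n_i+1).$$
The codimension of $\Nf$ in $\Gf$ is $m^2$ for the first type, and it is $\#\{(i,j)\;|\;n_j\geq n_i\}+\#\{j\;|\;n_j>n_1\}$ for the second. By Lemma \ref{lS}, $\dim A$ equals $p^N-2$ or $p^N-1$ for a volume form of the first or second type. For a Hamiltonian form it equals $(m-1)(p^N-1)-\binom m2$ or $(m-1)p^N-\binom m2$, respectively.
\end{rmr}

\section{Automorphisms of special and Hamiltonian algebras}\label{sC}

It remains to compute the linear groups in Proposition \ref{pL}. In the Hamiltonian case we regard $a$ and $b$ as alternating forms on $V=E^*$ and $Y=(H^1)^*$, and we give these spaces the flags dual to the flags of heights.

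\subsection{A flag and one alternating form}\label{ssO}

Let $\beta$ be an alternating form, possibly degenerate, on a space $X$ with a flag $0=X_0\subset X_1\subset\dots\subset X_t=X$. The first lemma is the Gram--Schmidt process of \cite[Lemma 4.8]{Mc}, with a radical allowed.

\begin{lmm}\label{lG}
There is a decomposition $X=\bigoplus X_{ij}$, where $1\leq i\leq t$ and $j\in\{1,\dots,t,\infty\}$, with the following properties. The space $X_k$ is the sum of the $X_{ij}$ with $i\leq k$. The radical is the sum of the $X_{i\infty}$. For finite $j$, the space $X_{ij}$ is paired perfectly with $X_{ji}$ and is orthogonal to all summands other than $X_{ji}$.
\end{lmm}

\begin{proof}
Take a basis $y_1,y_2,\dots$ whose initial segments include bases of all $X_i$. If $y_1$ is in the radical, set it aside. Otherwise let $l$ be minimal with $\beta(y_1,y_l)\neq0$. Project every other $y_j$ to $\Span\{y_1,y_l\}^\perp$ along $\Span\{y_1,y_l\}$, and set $y_1$ and $y_l$ aside. The projection adds to $y_j$ a multiple of $y_1$, and it adds a multiple of $y_l$ only if $\beta(y_1,y_j)\neq0$, hence only if $j>l$. So the basis is still adapted to the flag.

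Repeating this with the remaining vectors, we reach an adapted basis in which each vector is non-orthogonal to at most one other, its partner. Let $X_{ij}$ be spanned by the basis vectors in $X_i\setminus X_{i-1}$ whose partner lies in $X_j\setminus X_{j-1}$, with $j=\infty$ for those without a partner.
\end{proof}

\begin{dfn}\label{dR}
The \emph{$\beta$-refinement} of the flag is formed by the subspaces $X_{i-1}+(X_i\cap X_j^\perp)$, $0\leq j\leq t$.
\end{dfn}

Since $X_j^\perp$ is the sum of the $X_{ij'}$ with $j'>j$, the factors of the refinement are identified with the nonzero $X_{ij}$, ordered by increasing $i$ and then by decreasing $j$. The pairing between the factors $(i,j)$ and $(j,i)$ does not depend on the decomposition, as it can be computed on representatives in $X_i\cap X_{j-1}^\perp$ and $X_j\cap X_{i-1}^\perp$.

\begin{lmm}\label{lU}
\begin{enumerate}
\item[(i)] A linear bijection between two such spaces that respects the flags and multiplies the form by $c$ induces bijections of the refined factors that multiply the pairings by $c$. Every family of bijections with this property is induced in this way.
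\item[(ii)] The isometries of $\beta$ that act trivially on the refined factors form a connected unipotent group $N_\beta$. Its dimension is that of the space $\nn_\beta$ of skew-adjoint operators that map each term of the refined flag into the preceding one.
\item[(iii)] Let $R\subset\prod_i\GL(X_i/X_{i-1})$ be the group of elements that preserve the refinement and act trivially on its factors. The natural map $N_\beta\to R$ has a section that is a morphism of varieties.
\end{enumerate}
\end{lmm}

\begin{proof}
The first assertion of (i) holds because the refinement and the pairings are intrinsic. For the second, take the direct sum of the given maps with respect to decompositions as in Lemma \ref{lG}.

The Cayley transform $y\mapsto(1+y)(1-y)\inv$ is an isomorphism from the space of operators lowering the refined flag onto the group of operators acting trivially on its factors. Isometries correspond to the $y$ with $\beta(yx,w)+\beta(x,yw)=0$. This proves (ii).

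The Cayley transform commutes with passing to the factors $X_i/X_{i-1}$. For (iii) it therefore suffices to lift to $\nn_\beta$, in a linear way, the operators $y$ on $\bigoplus_iX_i/X_{i-1}=\bigoplus X_{ij}$ such that $y(X_{ij})\subset\bigoplus_{j'>j}X_{ij'}$. Such a $y$ kills the radical. Let $y^+$ be the operator that kills the radical, takes values in the sum of the $X_{ij}$ with $j<\infty$, and satisfies $\beta(yx,w)=\beta(x,y^+w)$. Then
$$y^+(X_{j'i})\subset\bigoplus_{j<j'}X_{ji}\subset X_{j'-1}.$$
So $y^+$ induces zero on the factors of the original flag, and $y-y^+\in\nn_\beta$ is the required lift.
\end{proof}

This is enough for all forms other than the Hamiltonian forms of the first type.

\begin{prp}\label{pE}
After renumbering the variables, every form of the second type is conjugate under $\Gf$, up to a scalar, to
\begin{gather}
\exp(x_1)\,dx_1\wedge\dots\wedge dx_m\qquad\mbox{or}\label{eS2}\\
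d\Bigl(\exp(x_1)\Bigl(dx_{r+1}+\sum_{i=2}^rx_i\,dx_{i+r}\Bigr)\Bigr).\label{eH2}
\end{gather}
Parts (a), (b) and (c) of Theorem \ref{tM} hold.
\end{prp}

\begin{proof}
Let $\omega$ be a volume form of the first type. Write $a=\alpha\,x_1\wedge\dots\wedge x_m$ and $b=\alpha\gamma\,z_1\wedge\dots\wedge z_m$. The scalar $\gamma$ depends only on the line $F\omega$, and $(g,h)\in\Pf$ acts on it by
\begin{equation}\label{eV}
\gamma\mapsto\gamma\prod_k\det(g_k)^{p^k-1}.
\end{equation}
The kernel of $\Pf\to\prod_k\GL(m_k)$ is connected and unipotent, so (a) follows from Proposition \ref{pL}(i).

For a volume form of the second type, a linear substitution gives $e=x_1$. Proposition \ref{pL}(ii) then yields (\ref{eS2}). The linear group consists of the maps that preserve the flag and fix $\bar x_1$. It is an extension of $\prod_k\GL(m_k')$ by a connected unipotent group, which proves (b).

For a Hamiltonian form of the second type with $e\in E_k\setminus E_{k+1}$, insert $E_{k+1}+Fe$ into the flag of $E$. The dual flag of $V$ now has a marked one-dimensional factor, dual to $F\bar e$. The proof of Lemma \ref{lG}, applied to $a$ and this flag, provides coordinates in which $a=\sum_{i=1}^rx_i\wedge x_{i+r}$ and $\bar e=\bar x_1$. Proposition \ref{pL}(ii) yields (\ref{eH2}).

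The linear group consists of the similitudes of $a$ that preserve this flag and act trivially on the marked factor. The factors of the $a$-refinement are the marked line, the line paired with it, a dual pair of spaces of dimension $d_{kl}$ for each $k<l$, and a symplectic space of dimension $2d_{kk}$ for each $k$. A similitude with multiplier $c$ acts on the two lines by $1$ and $c$. Hence (c) follows from Lemma \ref{lU}(i) and (ii), with $\dim U=\dim U_0+\dim\nn_a$.
\end{proof}

\subsection{Two flags and two alternating forms}\label{ssT}

From now until the end of Subsection \ref{ssT}, $\omega$ is a Hamiltonian form of the first type.

\begin{dfn}
A \emph{system} consists of spaces $V$ and $Y$ with flags of the same length, a nondegenerate alternating form $a$ on $V$, an alternating form $b$ on $Y$, and, for each $i$, a height $\nu(i)$ and a $p^{\nu(i)}$-semilinear bijection $\varphi_i:V_i/V_{i-1}\to Y_i/Y_{i-1}$. A \emph{similarity} between systems with the same heights is a pair of linear bijections $g:V\to V'$, $h:Y\to Y'$ that respect the flags, commute with the $\varphi_i$ on the factors, and multiply $a$ and $b$ by the same scalar.
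\end{dfn}

The form $\omega$ gives a system $\Sigma_0=\Sigma_0(\omega)$, in which the $\varphi_i$ match the bases dual to $\{x_j\}$ and $\{z_j\}$. After passing to contragredient maps, the pairs in Proposition \ref{pL}(i) are exactly the similarities $\Sigma_0(\omega)\to\Sigma_0(\omega')$.

Replace the flag of $V$ by its $a$-refinement, and carry the new subspaces over to $Y$ by the $\varphi_i$. The new factors inherit heights and semilinear bijections, so we get a system $\Sigma_1$. Doing the same with the $b$-refinement of the flag of $Y$, we get $\Sigma_2$, and we continue alternately. A similarity at one stage is a similarity at all later stages.

The process ends with a system $\Sigma_\infty$ whose flags are their own refinements. Let $D_i$, $i\in I$, be the factors of its flag in $V$. Each $D_i$ is paired by $a$ with one factor $D_{i^*}$. The $i$-th factor of $Y$ is either paired by $b$ with one factor, which we number $i^\dagger$, or is represented by a subspace of the radical, in which case $i^\dagger$ is undefined. We transfer the latter pairings to the $D_i$ by the $\varphi_i$. The result is an object of the following kind.

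\begin{dfn}\label{dD}
A \emph{diagram} is a reduced height graph with a nonzero space $D_i$ at each vertex and nondegenerate pairings
$$a_i:D_i\times D_{i^*}\to F,\qquad b_i:D_i\times D_{i^\dagger}\to F.$$
Here $a_i$ is bilinear, $b_i$ is $p^{\nu(i)}$-semilinear in the first argument and $p^{\nu(i^\dagger)}$-semilinear in the second, $a_{i^*}(y,x)=-a_i(x,y)$ and $b_{i^\dagger}(y,x)=-b_i(x,y)$. A \emph{similarity} of diagrams is an isomorphism of height graphs together with linear bijections of the spaces that multiply all pairings by one scalar, its \emph{multiplier}.
\end{dfn}

A reduced graph has no nontrivial automorphisms, so the self-similarities of a diagram form a closed subgroup of $\prod_i\GL(D_i)$. Given a diagram $\Delta$, choose bases of the $D_i$ and let $A^i$, $B^i$ be the matrices of the pairings. Take a variable $x_{i,k}$ of height $\nu(i)$ for each basis vector of $D_i$, and put
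\begin{equation}\label{eN}
\omega_\Delta=\frac12\sum_{i,k,l}A^i_{kl}\,dx_{i,k}\wedge dx_{i^*,l}+\frac12\sum_{i,k,l}B^i_{kl}\,dx_{i,k}^{(p^{\nu(i)})}\wedge dx_{i^\dagger,l}^{(p^{\nu(i^\dagger)})}.
\end{equation}
This is a Hamiltonian form of the first type.

\begin{lmm}\label{lR}
The graph obtained from $\omega$ is reduced, so $\omega$ defines a diagram $\Delta(\omega)$. The graph determines the order of its vertices in the flag, and how they are grouped into the factors of each $\Sigma_s$. Moreover, $\Delta(\omega_\Delta)=\Delta$ for every diagram $\Delta$.
\end{lmm}

\begin{proof}
Let $\pi_s(i)$ be the number of the factor of $\Sigma_s$ of which $D_i$ is a subquotient. Thus $\pi_0$ groups and orders the vertices by height. Apply Lemma \ref{lG} to the final flag of $V$. Collecting its summands according to the value of $(\pi_s(i),\pi_s(i^*))$, we obtain a decomposition as in Lemma \ref{lG} for the flag of $\Sigma_s$. Hence, at an $a$-step, $\pi_{s+1}$ groups the vertices by the pair $(\pi_s(i),\pi_s(i^*))$, in the order described after Definition \ref{dR}. At a $b$-step the same holds for $(\pi_s(i),\pi_s(i^\dagger))$, with second entry $\infty$ if $i^\dagger$ is undefined.

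This rule involves only the graph. It eventually separates two vertices if and only if some word in $*$ and $\dagger$ distinguishes them as in Definition \ref{dG}. Since $\pi_s$ is injective for large $s$, the graph is reduced.

For $\omega_\Delta$, the spaces $V$ and $Y$ are given as direct sums indexed by the vertices of $\Delta$, and these sums are compatible with $a$, $b$ and the $\varphi_i$. By induction, the flags of $\Sigma_s$ consist of sums of these summands, grouped by the same rule. As $\Delta$ is reduced, the final factors are the single summands.
\end{proof}

The decompositions of $V$ and $Y$ provided by Lemma \ref{lG} need not correspond under the $\varphi_i$. The next proposition shows that the discrepancy can always be corrected. In it, $\nn_a$ and $\nn_b$ refer to the flags of $\Sigma_\infty$.

\begin{prp}\label{pT}
Every similarity $\Delta(\omega)\to\Delta(\omega')$ is induced by a similarity $\Sigma_0(\omega)\to\Sigma_0(\omega')$. The self-similarities of $\Sigma_0(\omega)$ that act trivially on $\Delta(\omega)$ form a connected unipotent group of dimension
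\begin{equation}\label{eU}
\dim\nn_a+\dim\nn_b-\frac12\Bigl(\sum_km_k^2-\sum_{i\in I}(\dim D_i)^2\Bigr).
\end{equation}
\end{prp}

\begin{proof}
Suppose a similarity of the diagrams is given. By Lemma \ref{lR}, it matches the factors of $\Sigma_s$ with those of $\Sigma_s'$ for each $s$. Applying Lemma \ref{lU}(i) to $V$ and to $Y$ separately, we lift it to a similarity $\Sigma_\infty\to\Sigma_\infty'$.

We now descend from $s+1$ to $s$. Suppose the step is an $a$-step; for a $b$-step, interchange $V$ and $Y$. Let $(g,h):\Sigma_{s+1}\to\Sigma_{s+1}'$ be a similarity. It respects the flags of $\Sigma_s$ and so induces maps $g_i$, $h_i$ on their factors. The linear maps
$$r_i=g_i\inv(\varphi_i')\inv h_i\varphi_i$$
preserve the $a$-refinement and act trivially on its factors. Thus $r=(r_i)$ belongs to the group $R=R_s$ of Lemma \ref{lU}(iii). Let $n(r)$ be the isometry of $a$ that lifts it. Then $(g\,n(r),h)$ is a similarity $\Sigma_s\to\Sigma_s'$. It induces the same maps as $(g,h)$ on the factors of $\Sigma_{s+1}$, hence on the diagram. This proves the first statement.

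Let $U^s$ be the group of self-similarities of $\Sigma_s$ that act trivially on the diagram. It is unipotent. For large $s$ it equals $N_a\times N_b$, which is connected of dimension $\dim\nn_a+\dim\nn_b$. By the preceding paragraph, the morphism
$$U^s\times R_s\to U^{s+1},\qquad((g,h),r)\mapsto(g\,n(r)\inv,h),$$
is bijective, with the analogous formula at a $b$-step. Since $R_s$ is an affine space, Lemma \ref{lC} and descending induction show that $U^s$ is connected and that $\dim U^s=\dim U^{s+1}-\dim R_s$. Finally, $2\dim R_s$ is the amount by which the sum of the squares of the dimensions of the factors drops at this step. Summing over $s$ gives (\ref{eU}).
\end{proof}

\subsection{Similarities of diagrams}\label{ssD}

Until Proposition \ref{pD} is proved, diagrams may be defined over any perfect subfield $\kk$ of $F$. An \emph{isometry} is a similarity with multiplier $1$. All the spaces on a component $C$ have the same dimension $d$.

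If $(i^*)^\dagger=j$ is defined, there is a unique bijection $T_i:D_i\to D_j$ such that
$$b_{i^*}(y,T_ix)=a_{i^*}(y,x)^{p^{\nu(i^*)}}\qquad\mbox{for all }y\in D_{i^*}.$$
It is $p^{\nu(i^*)-\nu(j)}$-semilinear. If all pairings are multiplied by $c$, then $T_i$ is multiplied by $c$ raised to the power $(p^{\nu(i^*)}-1)/p^{\nu(j)}$.

Let $C$ be a cycle or a path with two loops. Fix a vertex $v_0$ of $C$, at an end if $C$ is a path. Consider the walk $v_0$, $v_1=v_0^*$, $v_2=v_1^\dagger,\dots$, and let $l>0$ be minimal with $v_{2l}=v_0$. Define the \emph{monodromy}
$$M_C=T_{v_{2l-2}}\cdots T_{v_2}T_{v_0}:D_{v_0}\to D_{v_0},$$
and put
\begin{equation}\label{eK}
\veps_j=\nu(v_{2j-1})-\nu(v_{2j}),\quad\veps=\sum_{j=1}^l\veps_j,\quad\kappa_C=\sum_{j=1}^l\frac{p^{\nu(v_{2j-1})}-1}{p^{\nu(v_{2j})}}\,p^{\veps_{j+1}+\dots+\veps_l}.
\end{equation}
Then $M_C$ is $p^\veps$-semilinear, and multiplying all pairings by $c$ replaces $M_C$ by $c^{\kappa_C}M_C$. Every term of $\kappa_C$ is positive. If $C$ has two loops, then both $v_{2j-1}$ and $v_{2j}$ run once through its vertices, so $\veps=0$.

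We need the following result of Scharlau \cite{Sch}. If $M$ is an invertible operator, self-adjoint for a symplectic form on a space $D$ over $\kk$, then $D\cong P\oplus P^*$ with the standard form, in such a way that $M=M_0\oplus M_0^*$. Consequently the pair consisting of the form and $M$ is determined up to isomorphism by the conjugacy class of $M$, or equivalently of $M_0$.

\begin{prp}\label{pD}
Fix a component $C$ and the dimension $d$, which must be even if $C$ has a loop.
\begin{enumerate}
\item[(i)] If $C$ is a path with no loop or one loop, there is one diagram on $C$ up to isometry. Its isometry group is $\GL(d)$ or $\Sp(d)$, respectively.
\item[(ii)] If $C$ has two loops, then $M_C=M_0\oplus M_0^*$ is self-adjoint for a symplectic form on $D_{v_0}$. The isometry classes correspond to the conjugacy classes of $M_0\in\GL(d/2,\kk)$, and the isometry group is the centralizer of $M_C$ in $\Sp(d)$.
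\item[(iii)] If $C$ is a cycle, the isometry classes correspond to the conjugacy classes of bijective $p^\veps$-semilinear operators $M_C$ on $\kk^d$. The isometry group is the centralizer of $M_C$ in $\GL(d)$.
\end{enumerate}
\end{prp}

\begin{proof}
Delete the loops of $C$ or, if it is a cycle, the last edge of the walk. A path remains, starting at a vertex $v_0$. The pairing on each of its edges identifies the next space with a Frobenius twist of the dual of the previous one. So a basis of $D_{v_0}$ determines bases of all the $D_i$ in which these pairings, read along the path, have the identity matrix. Likewise, a linear bijection $g:D_{v_0}\to D_{v_0}'$ extends uniquely to a family of maps that preserves these pairings. It remains to impose the conditions coming from the deleted edges.

A loop at $i$ gives a symplectic form on $D_i$, namely $a_i$ or the $p^{\nu(i)}$-th root of $b_i$. Dualizing and twisting along the path, we get a symplectic form on $D_{v_0}$. The family preserves the pairing of the loop if and only if $g$ preserves this form. This proves (i).

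Two loops give two symplectic forms on $D_{v_0}$, with arbitrary matrices $\beta$ and $\beta'$. The walk defining $M_C$ crosses each loop once and each other edge once in each direction. In the chosen bases, a crossing of an edge that is not a loop is, up to sign, a power of the Frobenius map on coordinates, and the two crossings have opposite exponents. Therefore $M_C=\pm(\beta\inv\beta')^{\pm1}$. This operator is self-adjoint for $\beta$, and prescribing $(\beta,\beta')$ is the same as prescribing $(\beta,M_C)$. Now (ii) follows from Scharlau's result.

For a cycle, the invertible matrix of the deleted edge is arbitrary, and it determines and is determined by $M_C$. The family preserves this last pairing if and only if $gM_C=M_C'g$. This proves (iii).
\end{proof}

We can now prove Theorem \ref{tM}.

\begin{proof}[Proof of Theorem \ref{tM}]
In view of Proposition \ref{pE}, only (d) is left. Let $\Gamma$ be the group of self-similarities of $\Delta(\omega)$. By Propositions \ref{pL} and \ref{pT}, the homomorphism $\Aut L(\omega)\to\Gamma$ is onto. Its kernel $U$ is an extension of $U^0$ by $U_0$, so it is connected and unipotent. Every reduced graph occurs by Lemma \ref{lR}.

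The kernel of the multiplier $\Gamma\to F^\times$ is the product of the isometry groups $\Gamma_C$ of the components. These are given by Proposition \ref{pD}. If $C$ is a cycle with $\veps\neq0$, then by Lang's theorem \cite{La} the space $D_{v_0}$ has a basis fixed by $M_C$. Hence all such operators are conjugate, and $\Gamma_C=\GL(d,\FF_{p^{|\veps|}})$.

A scalar $c$ is a multiplier if and only if the diagram is isometric to the one obtained by multiplying all pairings by $c$. By Proposition \ref{pD}, this means that $c^{\kappa_C}M_C$ is conjugate to $M_C$ for each $C$ that has a monodromy. For cycles with $\veps\neq0$ the condition always holds. So the image of the multiplier is $\Lambda$.
\end{proof}

In case (d), Remark \ref{rD} shows that $\dim U$ is the sum of (\ref{eU}) and
$$p^N-1-mN-\binom{m+1}2+\sum_{i,j}\max(0,n_j-n_i+1).$$
We make no claim that $\Aut L(\omega)$ splits over $U$ in this case.

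\begin{crl}\label{cP}
Let $L=L(\omega)$. In case (a) of Theorem \ref{tM}, the group $\pi_0(\Aut L)$ is trivial if $\omega$ is exact, and otherwise is cyclic of order $p^\delta-1$, where $\delta=\gcd(n_1,\dots,n_m)$. In cases (b) and (c) it is trivial. In case (d), let $\Phi$ be the product of the finite groups $\Gamma_C$ over the cycles with $\veps\neq0$.
\begin{enumerate}
\item[(i)] For untwisted $C$, the group $\Gamma_C$ is connected. Its reductive quotient is $\prod\GL(r_{\lambda k})$ for a cycle and $\prod\Sp(r_{\lambda k})$ for a path, where $r_{\lambda k}$ is the number of Jordan blocks of $M_C$ with eigenvalue $\lambda$ and size $k$.
\item[(ii)] If there is an untwisted component, then $\Lambda$ is finite cyclic and $\pi_0(\Aut L)$ is an extension of $\Lambda$ by $\Phi$.
\item[(iii)] If there is none, then $\Lambda=F^\times$ and $\pi_0(\Aut L)$ is the quotient of $\Phi$ by a central cyclic subgroup.
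\end{enumerate}
\end{crl}

\begin{proof}
We have $\pi_0(\Aut L)=\pi_0(\Gamma)$. Case (a) follows from $\gcd_i(p^{n_i}-1)=p^\delta-1$, and cases (b) and (c) are clear.

For a cycle, (i) is the usual description of the centralizer of a matrix. For a path, Scharlau's result shows that $D_{v_0}$ is an orthogonal sum of spaces $F[t]/(t-\lambda)^k\otimes Z_{\lambda k}$. Here $M_C$ acts as $t$, the first factor has a symmetric form, and $Z_{\lambda k}$ is symplectic of dimension $r_{\lambda k}$. The algebra of operators commuting with $M_C$ is the direct sum of $\bigoplus\End Z_{\lambda k}$ and its radical $J$, and both summands are stable under taking adjoints. So $\Gamma_C$ is the semidirect product of $\prod\Sp(Z_{\lambda k})$ and the group of isometries in $1+J$. The latter is connected, by the Cayley transform.

It follows that $\pi_0(\prod_C\Gamma_C)=\Phi$. If $C$ is untwisted and $c\in\Lambda$, then taking determinants gives $c^{d\kappa_C}=1$. As $\kappa_C>0$, the group $\Lambda$ is finite, and (ii) follows.

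In case (iii), every $c$ is the multiplier of a similarity that is scalar on each $D_i$. Indeed, the scalar at one vertex determines the others on its component. A single loop imposes a condition that is solved by extracting a root, and so does a cycle with $\veps\neq0$. These scalar similarities form a central diagonalizable subgroup of $\Gamma$, which therefore contains a one-dimensional torus $Z$ mapping onto $F^\times$. Then $\Gamma=Z\cdot\prod_C\Gamma_C$, and $\pi_0(\Gamma)$ is the quotient of $\Phi$ by the image of the finite cyclic group $Z\cap\prod_C\Gamma_C$.
\end{proof}

\begin{exm}
Take variables $x_1,\dots,x_d$ of height $k$ and $y_1,\dots,y_d$ of height $l>k$, and let
$$\omega=\sum_{j=1}^d\bigl(dx_j\wedge dy_j+dx_j^{(p^k)}\wedge dy_j^{(p^l)}\bigr).$$
The graph is a cycle of length two with $|\veps|=l-k$. The identity component of $\Aut L(\omega)$ is solvable, while $\pi_0(\Aut L(\omega))$ maps onto $\mathrm{PGL}(d,p^{l-k})$. For $d\geq2$, the involution that changes the signs of $x_1$ and $y_1$ lies outside the identity component. Thus the main result of \cite{Mc}, that every quasi-torus lies in a torus, does not extend to the non-graded algebras.
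\end{exm}

\section{Forms over finite fields}\label{sF}

Let $\kk$ be the field with $p^f$ elements, let $F$ be its algebraic closure, and let $\Fr$ raise coefficients to the power $p^f$. We use the following consequences of Lang's theorem \cite{La}. Let $P$ be a connected group defined over $\kk$. Then every element of $P$ has the form $\rho\inv\Fr(\rho)$, and every $\Fr$-stable coset of $P$ contains a fixed point of $\Fr$. Also, the $\kk$-forms of an algebra $L$ defined over $\kk$ correspond to the $\Fr$-conjugacy classes in $\pi_0(\Aut L)$.

The first lemma is contained in the descriptions given in \cite{Wi,KM}. We include the short argument.

\begin{lmm}\label{lK}
The automorphism groups of the Witt, contact and Melikyan algebras are connected.
\end{lmm}

\begin{proof}
For $W$ the group is $\Gf$. A contact or Melikyan algebra has a standard $\mathbb{Z}$-grading, whose filtration is invariant under all automorphisms \cite[Sections 4.2 and 4.3]{St}. Conjugation by the one-parameter group of the grading joins every automorphism, by a curve, to one that preserves the grading. So it suffices to show that the group $G_0$ of the latter is connected.

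In the contact case, $G_0$ is the group of symplectic similitudes of $\Span\{x_1,\dots,x_{2r}\}$ that preserve the flag of heights \cite{Wi}. It is connected by Lemma \ref{lU}(i) and (ii).

In the Melikyan case, $G_0$ acts faithfully on the two-dimensional component of degree $-1$. Its image in $\GL(2)$ contains the diagonal torus, which comes from the $\mathbb{Z}^2$-grading. The only disconnected closed subgroup containing this torus is its normalizer. If $n_1=n_2$, the image is not the normalizer, because it contains $\SL(2)$ acting by linear substitutions. If $n_1\neq n_2$, no element of $G_0$ interchanges the coordinate axes. Such an element would interchange the lines $F\partial_1$ and $F\partial_2$ in degree $-3$, whereas $\ad\partial_i$ has nilpotency index $p^{n_i}$.
\end{proof}

If $\omega$ has coefficients in $\kk$, we write $L_\kk(\omega)$ for the algebra of $\Fr$-fixed elements of $L(\omega)$.

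\begin{lmm}\label{lF}
Every $\kk$-form of a special or Hamiltonian algebra is isomorphic to some $L_\kk(\omega)$. For forms with the same $\unn$, the isomorphisms $L_\kk(\omega)\to L_\kk(\omega')$ correspond to the $\Fr$-fixed $\sigma\in\Gf$ with $\omega'\in F^\times\sigma\omega$.
\end{lmm}

\begin{proof}
A $\kk$-form of $L(\omega)$ is the set of fixed points of a $p^f$-semilinear automorphism $\Theta$. The map $\Theta\Fr\inv:L(\Fr\omega)\to L(\omega)$ is a linear isomorphism, so by Theorem \ref{tI} it is induced by some $\sigma\in\Gf$. Write $\sigma=\rho\inv\Fr(\rho)$ with $\rho\in\Gf$. Then $\rho$ transports $\Theta$ to the map $\Fr$ on $L(\rho\omega)$. The line $F\rho\omega$ is $\Fr$-stable, so it is spanned by a form with coefficients in $\kk$. The second statement follows from the bijection in Theorem \ref{tI}.
\end{proof}

We can now prove Theorem \ref{tF}.

\begin{proof}[Proof of Theorem \ref{tF}]
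Let $L_0$ be absolutely simple over $\kk$. We go through the possibilities for $L=L_0\otimes_\kk F$ in Theorem \ref{tC}.

If $L$ is classical, then $\pi_0(\Aut L)$ is the group of automorphisms of the Dynkin diagram \cite{Ste}. Its conjugacy classes give the split and twisted forms \cite{Sel}.

The algebras in (b) are defined over $\FF_p$; for the second type this follows from (\ref{eS2}) and (\ref{eH2}). Their automorphism groups are connected, by Lemma \ref{lK} and Corollary \ref{cP}. Hence each has exactly one $\kk$-form.

In the remaining cases, $L_0\cong L_\kk(\omega)$ with $\omega$ of the first type, by Lemma \ref{lF}. Let $\omega'$ be another such form over $\kk$. If they are non-exact volume forms, map an isomorphism $L(\omega)\to L(\omega')$ to its diagonal blocks $(g_k)$. By Proposition \ref{pL}, the image is the set of tuples that take $\gamma$ to $\gamma'$ under (\ref{eV}). If they are Hamiltonian forms, map an isomorphism to the induced similarity $\Delta(\omega)\to\Delta(\omega')$. The diagrams are defined over $\kk$, since the refinements commute with $\Fr$, and every similarity is obtained, by Propositions \ref{pL} and \ref{pT}.

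In both cases the map commutes with $\Fr$, and its fibres are cosets of the connected group $U$. So every $\Fr$-fixed element of the image has an $\Fr$-fixed preimage.

For volume forms, it follows that $L_\kk(\omega)\cong L_\kk(\omega')$ if and only if $\gamma'/\gamma$ lies in the subgroup of $\kk^\times$ generated by the $(p^{n_i}-1)$-th powers. This subgroup is $(\kk^\times)^{p^\delta-1}$, and its index is $p^{\gcd(f,\delta)}-1$. The form displayed in (c) has invariant $\gamma$, so (c) is proved.

For Hamiltonian forms, it follows that $L_\kk(\omega)\cong L_\kk(\omega')$ if and only if the two diagrams are similar over $\kk$. By Lemma \ref{lR}, every diagram $\Delta$ over $\kk$ arises, namely from $\omega_\Delta$. Proposition \ref{pD} lists the diagrams over $\kk$ up to isometry. Multiplying all pairings by $c\in\kk^\times$ replaces each $M_C$ by $c^{\kappa_C}M_C$, and this gives (d).
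\end{proof}

\begin{rmr}
A finite simple non-abelian Lie ring is absolutely simple over its centroid, which is a finite field. So Theorem \ref{tF} accounts for all such rings of characteristic $p>3$. The proof also shows that $\Aut L_\kk(\omega)$ has order $p^{f\dim U}\,|\Gamma(\kk)|$.
\end{rmr}

\end{document}
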